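\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exm}{Example}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}

\title{Long Cycle Factorizations: A Short Proof by Averaging Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Vassilieva (2012) expressed the generating series of the factorizations of a
long cycle into $r$ permutations, counted by their numbers of cycles, as a sum
of $r\times r$ determinants. We give a short self-contained proof of her
formula. A long cycle is detected by a determinant whose average is unchanged
when the factors are replaced by simple projections, and this replacement
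produces the $r\times r$ determinants directly. The argument uses only
multilinearity and the identity $\det(I-XY)=\det(I-YX)$. It also yields the
refinement by cycle types and Jackson's formula.

\section{Introduction}
\label{sec:intro}

Fix integers $n\geq 1$ and $r\geq 2$, and write $[n]=\{1,\ldots,n\}$. A
\emph{long cycle} is an $n$-cycle of the symmetric group $S_n$, for instance
$\gamma_n=(1\,2\ldots n)$. For $\bp=(p_1,\ldots,p_r)\in[n]^r$, let $k^n_{\bp}$
count the factorizations $\alpha_1\cdots\alpha_r=\gamma_n$ in which $\alpha_i$
has $p_i$ cycles.

Consider families $\ba=(a_t)$ of non-negative integers indexed by the non-empty
subsets $t$ of $[r]$, subject to
\begin{equation}
\label{eq:cond}
\sum_t a_t=n,\qquad \sum_{t\,:\,j\notin t}a_t=p_j-\delta_{j,1}
\quad(1\leq j\leq r).
\end{equation}
Put $\binom{n}{\ba}=n!/\prod_t a_t!$, and let $\Delta_r(\ba)$ be the
determinant of the $r\times r$ matrix
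\begin{equation}
\label{eq:m}
m_{j,j}=p_j,\qquad
m_{i,j}=-\sum_{t\,:\,i\in t,\ \ i+1,\ldots,j\,\notin\, t}a_t\quad(i\neq j),
\end{equation}
where $i+1,\ldots,j$ is read modulo $r$. Finally let
$N(\bp)=\sum_{\ba}\Delta_r(\ba)\binom{n}{\ba}$, summed over the solutions of
(\ref{eq:cond}). We prove the main theorem of \cite{V}.

\begin{thm}[Main result]
\label{thm:main}
\[
\frac{1}{(n-1)!^{r-1}}\sum_{\bp}k^n_{\bp}\prod_{i=1}^r x_i^{p_i}
=\sum_{\bp}\sum_{\ba}\Delta_r(\ba)\binom{n}{\ba}\prod_{i=1}^r\binom{x_i}{p_i}.
\]
\end{thm}

The same proof gives the refinement by cycle types. Let
$k^n_{\lambda^1,\ldots,\lambda^r}$ count the factorizations in which $\alpha_i$
has cycle type $\lambda^i$. Write $\ell(\lambda)$ for the number of parts of
$\lambda$, and $\mathsf p_\lambda$, $\mathsf m_\lambda$ for the power sum and
monomial symmetric functions.

\begin{thm}[Cycle types]
\label{thm:types}
With both sums taken over $\lambda^1,\ldots,\lambda^r\vdash n$,
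\[
\frac{1}{(n-1)!^{r-1}}\sum k^n_{\lambda^1,\ldots,\lambda^r}
\prod_{i}\mathsf p_{\lambda^i}(\mathbf x^i)
=\sum\frac{N(\ell(\lambda^1),\ldots,\ell(\lambda^r))}
{\prod_i\binom{n-1}{\ell(\lambda^i)-1}}
\prod_{i}\mathsf m_{\lambda^i}(\mathbf x^i).
\]
\end{thm}

A set $t$ that avoids $j$ contributes to exactly one off-diagonal entry of
column $j$ in (\ref{eq:m}). So this column has sum $\delta_{j,1}$, and adding
all the other rows to the first one gives
\begin{equation}
\label{eq:minor}
\Delta_r(\ba)=\det M,\qquad M=(m_{i,j})_{2\leq i,j\leq r}.
\end{equation}

\begin{rem}
In \cite{V} the entries $m_{j-1,j}$ are defined through these column sums, and
the other off-diagonal entries through the cyclic successor $succ_t$ in $t$. We
have corrected three misprints of the arXiv version. The sums defining
$m_{i,i+1}$ and $m_{r,1}$ must omit the diagonal entry (otherwise $\Delta_2=-1$
when $n=1$). The expression $succ_t(j)-j$ must read $succ_t(i)-i$, taken in
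$[r]$. The functions $\mathsf p$ and $\mathsf m$ are interchanged in the
corollary. Definition (\ref{eq:m}) gives $\Delta_2=p_2$ and
$\Delta_3=p_2p_3-a_3(p_3-a_1)$, the values used in \cite[Section 5]{V}.

Restricting $\bp$ to $[n]^r$ loses nothing. For any other $\bp$ such that
(\ref{eq:cond}) has a solution, either some $p_j$ is $0$ and $M$ has a zero
column, or $p_1=n+1$ and all the columns of $M$ have sum $0$.
\end{rem}

\subsection{Background}

Jackson \cite{J} computed the series of Theorem \ref{thm:main}, in another form,
from the characters of $S_n$. Bijective treatments of two and three factors are
due to Schaeffer and Vassilieva \cite{SV}, Vassilieva \cite{V3}, and Morales and
Vassilieva \cite{MV}. For general $r$, the proof in \cite{V} maps partitioned
cacti bijectively to cactus trees and counts these by Lagrange inversion.
Bernardi and Morales \cite{BM1} used the BEST theorem and further bijections to
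reduce Jackson's formula to a statement on random trees. They settled that
statement in \cite{BM2} by a matrix-tree theorem and sign-reversing involutions.
Case (b) of the main theorem of \cite{BM2} also converts Jackson's formula into
Theorem \ref{thm:main} (see Section \ref{sec:jackson}), which gives a second
route to it.

The proof below needs no characters, maps, trees or Lagrange inversion, and it
does not pass through Jackson's formula. Unlike the proof in \cite{V}, it is not
a bijection.

Several of its ideas are borrowed. Coloring the cycles goes back to Harer and
Zagier \cite{HZ} and is used in all the bijective papers above. Marking one
element per color parallels the last exits of the BEST theorem \cite{L,BM1} and
the maximal labels of \cite{V}. The fact that only the number of colors matters
is the symmetry property of \cite{MV,BM1}, which we reprove, and specializing
it to hooks is suggested in \cite{BM1}. Detecting long cycles by a determinant
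is a form of the classical description of hook characters by exterior powers
\cite{Z}. Averaging determinants over permutations by multilinearity is central
to the work of Marcus, Spielman and Srivastava \cite{MSS} and of Hall, Puder and
Sawin \cite{HPS}. Lemma \ref{lem:swap} is an elementary instance of that
principle, and a similar cancellation occurs in \cite{BM2}. Our contribution is
the replacement of Proposition \ref{prop:replace} and its use to reach
$\Delta_r$.

Section \ref{sec:objects} reduces both theorems to the computation of one
probability. Section \ref{sec:replace} establishes the replacement, and Section
\ref{sec:proof} completes the proof. Section \ref{sec:jackson}, which the proof
does not use, recovers Jackson's formula.

\section{Partitioned permutations and projections}
\label{sec:objects}

\subsection{Partitioned permutations}

\begin{defn}
Let $\mu=(\mu_1,\ldots,\mu_p)$ be a composition of $n$. A \emph{partitioned
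permutation of type $\mu$} is a pair $(\alpha,\pi)$, where
$\pi=(B_1,\ldots,B_p)$ is an ordered partition of $[n]$ with $|B_c|=\mu_c$, and
$\alpha\in S_n$ maps each block to itself.
\end{defn}

There are $\frac{n!}{\prod_c\mu_c!}\prod_c\mu_c!=n!$ such pairs. A \emph{random
permutation of type $\mu$} is the component $\alpha$ of a uniformly chosen pair.
Thus $\pi$ is uniform, and given $\pi$ the blocks are permuted uniformly and
independently.

\begin{thm}
\label{thm:prob}
Let $\alpha_1,\ldots,\alpha_r$ be independent random permutations of types
$\mu^1,\ldots,\mu^r$, where $\mu^i$ has $p_i$ parts. Then
\[
\Prob(\alpha_1\cdots\alpha_r\text{ is a long cycle})
=\frac{N(\bp)}{n^r\prod_i\binom{n-1}{p_i-1}}.
\]
\end{thm}

\begin{proof}[Proof that Theorem \ref{thm:prob} implies Theorems \ref{thm:main}
and \ref{thm:types}]
The $(n-1)!$ long cycles are conjugate, hence equally likely. So the number of
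$r$-tuples of partitioned permutations of types $\mu^1,\ldots,\mu^r$ with
product $\gamma_n$ is $n!^r/(n-1)!$ times the above probability, that is,
\begin{equation}
\label{eq:count}
(n-1)!^{r-1}N(\bp)\Big/\prod_i\binom{n-1}{p_i-1}.
\end{equation}
Coloring the cycles of $\alpha$ with $p$ given colors, all of them used, amounts
to choosing an ordered partition of $[n]$ into $p$ blocks stable under $\alpha$.
The colorings of the cycles of $\alpha$ from a palette of $x$ colors are
therefore counted by $\sum_\pi\binom{x}{p}$, where $\pi$ runs over the stable
ordered partitions and $p$ is the number of blocks of $\pi$. Hence the
coefficient of $\prod_i\binom{x_i}{p_i}$ in $\sum k^n_{\bp}\prod_ix_i^{p_i}$ is
the sum of (\ref{eq:count}) over the $\prod_i\binom{n-1}{p_i-1}$ choices of
types. This is Theorem \ref{thm:main}. Likewise, the coefficient of
$\mathsf m_\lambda$ in the power sum indexed by the cycle type of $\alpha$
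counts the stable $\pi$ of type $\lambda$, so (\ref{eq:count}) is Theorem
\ref{thm:types}.
\end{proof}

\subsection{Projections}

We identify a map $f:[n]\to[n]$ with the matrix sending $e_k$ to $e_{f(k)}$. For
$A\subseteq[n]$, let $\bar A$ be its complement, $\one_A$ its indicator column
vector, and $D_A$ the diagonal matrix with diagonal $\one_A$.

\begin{defn}
For $A\neq\emptyset$, let $Q_A=D_A+\frac{1}{|A|}\one_A\one_{\bar A}^{T}$. This
projection fixes $e_k$ for $k\in A$ and sends every other $e_k$ to
$\one_A/|A|$.
\end{defn}

\begin{exm}
For $n=3$ and $A=\{1,2\}$, the columns of $Q_A$ are $e_1$, $e_2$ and
$(e_1+e_2)/2$. It is the average of the two maps $[3]\to A$ that fix $1$ and
$2$.
\end{exm}

\section{From partitioned permutations to projections}
\label{sec:replace}

All random variables take finitely many values. Random vectors are
\emph{exchangeable} if swapping any two of them preserves their joint law.

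\begin{lem}
\label{lem:swap}
Let $Y$ be a random $n\times n$ matrix whose columns indexed by a set $B$ are
exchangeable and whose other columns are zero. Then
$\E\det(Z+Y)=\det(Z+\E Y)$ for every fixed matrix $Z$. The same holds for rows.
\end{lem}

\begin{proof}
By multilinearity $\det(Z+Y)=\sum_{S\subseteq B}d_S(Y)$, where the determinant
$d_S(Y)$ takes its columns indexed by $S$ from $Y$ and the others from $Z$. If
$|S|\leq1$, then $d_S$ is affine and $\E d_S(Y)=d_S(\E Y)$. If $|S|\geq2$,
swapping two columns of $Y$ indexed by $S$ changes the sign of $d_S$ but
preserves both the law of $Y$ and the matrix $\E Y$. So
$\E d_S(Y)=0=d_S(\E Y)$.
\end{proof}

\begin{prop}
\label{prop:replace}
Let $\alpha$ be a random permutation whose type has $p$ parts, and let $A$ be a
uniform $p$-subset of $[n]$. For every fixed matrix $X$,
\[
\E\det(I-X\alpha)=\E\det(I-XQ_A).
\]
\end{prop}

\begin{proof}
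Mark a uniform element in each block of $\pi$, independently, and let $R$ be the
map sending each block to its marked element. We use Lemma \ref{lem:swap} first
on columns and then on rows.

Condition on $\pi$. In each of the matrices $X\alpha$ and $XR$, the groups of
columns indexed by the different blocks are independent, and the columns indexed
by a block $B$ are exchangeable with mean $X\one_B/|B|$. Lemma \ref{lem:swap},
applied to one block after another, replaces both matrices by their common mean.
Hence
\begin{equation}
\label{eq:R}
\E\det(I-X\alpha)=\E\det(I-XR).
\end{equation}

The law of $R$ is invariant under conjugation by $S_n$, so the set $A$ of marked
elements is a uniform $p$-subset. Now condition on $A$ instead of $\pi$, and
write $R=D_A+L$. The columns of $L$ indexed by $A$ are zero, and each of the
others is some $e_a$ with $a\in A$. Conjugation by a transposition of two
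elements of $A$ preserves $A$ and swaps the corresponding rows of $L$. So the
rows of $L$ indexed by $A$ are exchangeable, and the others are zero. It follows
that $D_A+\E[L\mid A]=Q_A$, and Lemma \ref{lem:swap} for the rows of $LX$ gives
\[
\E[\det(I-RX)\mid A]=\det(I-Q_AX).
\]
We conclude with $\det(I-XY)=\det(I-YX)$.
\end{proof}

\begin{rem}
\label{rem:product}
Since $\det(I-X\alpha X')=\det(I-X'X\alpha)$, Proposition \ref{prop:replace} and
(\ref{eq:R}) apply to a factor in any position of a product of independent
matrices.
\end{rem}

\section{Proof of the probability formula}
\label{sec:proof}

\subsection{The first factor}

\begin{lem}
\label{lem:first}
Let $\alpha$ be a random permutation whose type has $p$ parts, and let $A$ be a
uniform $(p-1)$-subset of $[n]$. For every fixed $\sigma\in S_n$,
\[
\Prob(\alpha\sigma\text{ is a long cycle})=\frac{\E\det(I-D_A\sigma)}{n-p+1}.
\]
\end{lem}

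\begin{proof}
Take any $S\subseteq[n]$ and $\tau\in S_n$. If $S$ contains a cycle of $\tau$,
then $D_S\tau$ fixes the indicator vector of that cycle. Otherwise $D_S\tau$ is
nilpotent. Thus
\begin{equation}
\label{eq:detect}
\det(I-D_S\tau)=
\begin{cases}
0&\text{if $S$ contains a cycle of $\tau$,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}
In particular the required probability is $\E\det(I-D_{[n-1]}\alpha\sigma)$. By
Proposition \ref{prop:replace} it depends on the type only through $p$, so we
may take the type $(n-p+1,1,\ldots,1)$. Then $\alpha$ fixes a uniform
$(p-1)$-subset $A$ pointwise and permutes $\bar A$ uniformly.

Condition on $A$. The permutations $\sigma$ and $\alpha\sigma$ have the same
cycles inside $A$. If there is such a cycle, $\alpha\sigma$ is not long. If
there is none, erasing $A$ from the cycles of $\sigma$ leaves a permutation
$\sigma'$ of $\bar A$. Erasing $A$ from the cycles of $\alpha\sigma$ destroys no
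cycle and leaves $\alpha|_{\bar A}\,\sigma'$. This is a uniform permutation of
$\bar A$, so it has a single cycle with probability $1/(n-p+1)$. Comparing with
(\ref{eq:detect}) proves the lemma.
\end{proof}

\subsection{The determinant}

Let $A_1,\ldots,A_r\subseteq[n]$ satisfy $|A_j|=p_j-\delta_{j,1}$, and write
$D_j=D_{A_j}$ and, for $j\geq2$, $Q_j=Q_{A_j}$. Encode these sets by the word
$t_1\cdots t_n$, where $t_k=\{i:k\notin A_i\}$. They have empty intersection
exactly when no letter $t_k$ is empty. In that case the multiplicities
$a_t=|\{k:t_k=t\}|$ satisfy (\ref{eq:cond}), and (\ref{eq:m}) becomes
\begin{equation}
\label{eq:msets}
-m_{i,j}=|\bar A_i\cap A_{i+1}\cap\cdots\cap A_j|
\qquad(i\neq j,\text{ indices modulo }r).
\end{equation}
Each solution $\ba$ of (\ref{eq:cond}) comes from exactly $\binom{n}{\ba}$
tuples $(A_1,\ldots,A_r)$.

\begin{lem}
\label{lem:det}
The determinant $\det(I-D_1Q_2\cdots Q_r)$ equals
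$\Delta_r(\ba)/(p_2\cdots p_r)$ if $A_1\cap\cdots\cap A_r=\emptyset$, and is
zero otherwise.
\end{lem}

\begin{proof}
If $k$ lies in all the $A_j$, then $D_1Q_2\cdots Q_r$ fixes $e_k$ and the
determinant vanishes. Assume now that the intersection is empty, so that
$D_1\cdots D_r=0$. For $2\leq j\leq r$, let $W$ have the columns $w_j$ and $Y$
the rows $y_j$ given by
\[
w_j=\one_{A_1\cap\cdots\cap A_j},\qquad
y_j=\frac{1}{p_j}\one_{\bar A_j}^{T}Q_{j+1}\cdots Q_r.
\]
By definition $Q_j\cdots Q_r=D_jQ_{j+1}\cdots Q_r+\one_{A_j}y_j$. Iterating, we
get for $1\leq i\leq r$
\begin{equation}
\label{eq:tele}
Q_{i+1}\cdots Q_r=D_{i+1}\cdots D_r+\sum_{j>i}\one_{A_{i+1}\cap\cdots\cap A_j}\,y_j.
\end{equation}
For $i=1$, multiplying on the left by $D_1$ gives $D_1Q_2\cdots Q_r=WY$. For
$i,l\geq2$, multiply (\ref{eq:tele}) by $\one_{\bar A_i}^T$ on the left and by
$w_l$ on the right. By (\ref{eq:msets}),
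\[
\sum_{j\geq i}m_{i,j}\,y_jw_l
=|\bar A_i\cap A_{i+1}\cap\cdots\cap A_r\cap A_1\cap\cdots\cap A_l|
=\begin{cases}-m_{i,l}&\text{if }l<i,\\ 0&\text{if }l\geq i.\end{cases}
\]
This says $UYW=U-M$, where $U$ is the upper triangular part of $M$, diagonal
included. Hence $M=U(I-YW)$, and by (\ref{eq:minor})
\[
\Delta_r(\ba)=p_2\cdots p_r\det(I-YW)=p_2\cdots p_r\det(I-WY).\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:prob}]
Let the $A_j$ be independent uniform subsets of sizes $p_j-\delta_{j,1}$. Apply
Lemma \ref{lem:first} conditionally on $\sigma=\alpha_2\cdots\alpha_r$, then
Proposition \ref{prop:replace} to each of $\alpha_2,\ldots,\alpha_r$, and
finally Lemma \ref{lem:det}:
\begin{align*}
\Prob(\alpha_1\cdots\alpha_r\text{ is a long cycle})
&=\frac{\E\det(I-D_1\alpha_2\cdots\alpha_r)}{n-p_1+1}\\
&=\frac{\E\det(I-D_1Q_2\cdots Q_r)}{n-p_1+1}\\
&=\frac{\sum_{\ba}\Delta_r(\ba)\binom{n}{\ba}}
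{(n-p_1+1)\binom{n}{p_1-1}\prod_{j\geq2}p_j\binom{n}{p_j}}.
\end{align*}
Since $(n-p+1)\binom{n}{p-1}=p\binom{n}{p}=n\binom{n-1}{p-1}$, the denominator
is $n^r\prod_i\binom{n-1}{p_i-1}$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:types} are now proved.

\section{Comparison with Jackson's formula}
\label{sec:jackson}

Let $J(\bp)$ count the tuples $(F_1,\ldots,F_r)$ of subsets of $[n-1]$ with
$|F_i|=p_i-1$ and empty intersection. Jackson's formula \cite{J} reads
\[
\sum_{\bp}k^n_{\bp}\prod_ix_i^{p_i}
=n!^{r-1}\sum_{\bp}J(\bp)\prod_i\binom{x_i}{p_i}.
\]
Its equivalence with Theorem \ref{thm:main} is the following identity.

\begin{prop}
For all $r\geq2$, we have $N(\bp)=n^{r-1}J(\bp)$.
\end{prop}

This is checked in \cite{V} for $r=2,3$. For general $r$ it can be read from
\cite[Theorem 1(b) and Remark 4]{BM2}, after reversing the cyclic order and
applying the matrix-tree theorem. Our method gives it directly, by a computation
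familiar from finite free convolution \cite{MSS2}.

\begin{proof}
Let $V$ be the space of vectors with coordinate sum $0$, and $X$ the orthogonal
projection onto $V$. Every map $f:[n]\to[n]$ preserves $V$, and
$\Phi(f)=\det(I-f|_V)$ equals $\det(I-Xf)$. A permutation $\tau$ with cycle
lengths $\ell_c$ has $\det(I-z\tau|_V)=\prod_c(1-z^{\ell_c})/(1-z)$. So
$\Phi(\tau)$ is $n$ for a long cycle and $0$ otherwise. By Theorem
\ref{thm:prob}, (\ref{eq:R}) and Remark \ref{rem:product},
\begin{equation}
\label{eq:phi}
\frac{N(\bp)}{n^{r-1}\prod_i\binom{n-1}{p_i-1}}=\E\,\Phi(R_1\cdots R_r),
\end{equation}
where the $R_i$ are independent maps built as in Section \ref{sec:replace}.

Choose the types $(n-p_i+1,1,\ldots,1)$. Then $R_i$ is obtained by picking a
uniform element $b_i$ and a uniform $(p_i-1)$-subset $F_i$ of
$[n]\setminus\{b_i\}$. It fixes $F_i$ pointwise and sends everything else to
$b_i$. In the basis $(e_k-e_{b_i})_{k\neq b_i}$ of $V$, it is the diagonal
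$0$--$1$ matrix supported on $F_i$. For any endomorphism $Y$ of $V$, expanding
in principal minors gives
\[
\E\big[\det(I-YR_i|_V)\mid b_i\big]
=\sum_{s=0}^{n-1}(-1)^s\frac{\binom{p_i-1}{s}}{\binom{n-1}{s}}\,c_s(Y),
\]
where $c_s(Y)$ is the sum of the principal minors of order $s$ of $Y$. Up to
sign this is a coefficient of the characteristic polynomial, so it does not
depend on the basis. We may therefore set $b_i=n$ in (\ref{eq:phi}), for one
factor after another. The product $R_1\cdots R_r|_V$ is then the diagonal
$0$--$1$ matrix supported on $F_1\cap\cdots\cap F_r$, and $\Phi$ is $1$ if this
set is empty and $0$ otherwise. So (\ref{eq:phi}) equals
$J(\bp)/\prod_i\binom{n-1}{p_i-1}$.
\end{proof}

\end{document}
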